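# Kinetic Ensembles in the Diffusion Limit: Null Control at Bounded Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear Boltzmann equation of neutron transport and radiative transfer can be steered to zero from the boundary, in any fixed time $T$, at a cost that stays bounded as the mean free path $\varepsilon$ tends to zero. For $T\le1$ the cost is at most $e^{C/T}$, as for the limiting heat equation. The result holds in every dimension, on every smooth bounded domain, with space-dependent anisotropic scattering. Only particles entering in roughly one half-space of directions are actuated. We treat the equation as an ensemble of transport PDEs and use weighted estimates along characteristics and successive approximations. This gives an exact control of cost $\exp(C\varepsilon^{-1}|\log\varepsilon|)$. A preliminary control, of bounded cost, makes the state small enough to absorb this factor.

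## I. Introduction

This paper views a kinetic equation as an ensemble of hyperbolic PDEs and proves that it is null controllable uniformly in its diffusion limit.

*a) Backstepping for hyperbolic ensembles:* Alleaume and Krstic [3] extended the $n+1$ backstepping design of [10] to a continuum of transport PDEs. They regard the continuum as one Hilbert-space-valued system, coupled through integrals over the ensemble, and actuate only the counter-convecting state. They construct the kernels by following each member along its own characteristic curve, up to a member-dependent endpoint, and summing successive approximations. Later designs cover several counter-convecting states [14], multidimensional systems with collinear velocities [7], and a fast two-dimensional subsystem [17]. The bound on the gains in [3] is exponential in the ratio of coupling to transport speed.

*b) From ensembles to the diffusion limit:* A kinetic equation is an ensemble indexed by the velocity. In an opaque medium the ratio just mentioned is $1/\varepsilon$, and the particle density approaches a solution of a heat equation [6]. The kinetic equation with fixed $\varepsilon$ is exactly controllable, by results of Klibanov and Yamamoto [16] and Acosta [1]. The heat equation is null controllable [12], [18]. The question is whether the kinetic control cost stays bounded in the passage from one to the other.

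For the damped wave equation, which in one dimension is the kinetic model with two velocities, López, Zhang and Zuazua [19] obtained a positive answer using the eigenfunctions of the Laplacian. For the Boltzmann equation the question has, to our knowledge, remained open. The estimates of [1], [16] are not uniform in $\varepsilon$. The closest result is the observation estimate of Bardos and Phung [5]. It requires $\varepsilon$ to be small in terms of the frequency and integrability of the initial datum, so it does not give controllability.

*c) Application inspiration:* Reactor cores, biological tissue and optically thick gases are many mean free paths wide, and diffusion models are routinely used for them. A uniform bound shows that the null controllability of such a model is shared by the underlying particle system, with inputs of comparable size.

*d) Organization:* Section II presents the plant. Section III describes the two stages of the control and states the main theorem, which Section IV deduces from one theorem for each stage. These are proved in Sections V and VI. Examples are in Section VII and conclusions in Section VIII.

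*e) Contribution:* Theorem 1 answers the question positively. It rests on two further results. Theorem 2 reduces the state, at bounded cost, by a factor $\exp(-cT\varepsilon^{-2\beta})$, for any $\beta<2/3$. Theorem 3 removes the state exactly, at cost $\exp(C\varepsilon^{-1}(1+|\log\varepsilon|))$.

Theorem 3 follows [3] in actuating only the counter-convecting members. Our successive approximations resemble those of [3], but apply to the controlled trajectory instead of to a kernel, and we exploit the integral over the ensemble quantitatively. The plan of paying for an expensive final control with earlier decay comes from [19], [20]. Other borrowed tools are credited where they appear.

## II. Kinetic Ensemble with Boundary Actuation

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, open, connected and smooth, with outer normal $n$. Let $\nu$ be a probability measure on a compact set $V\subset\mathbb R^d\setminus\{0\}$. We write $E=L^2(V,\nu)$, $\langle g\rangle=\int g\,d\nu$ and $g^\perp=g-\langle g\rangle$, and we set
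$$\Gamma_\pm=\{(x,v)\in\partial\Omega\times V:\ \pm v\cdot n(x)>0\}.$$
For $0<\varepsilon\le1$ the plant is
$$\partial_tf+\frac1\varepsilon v\cdot\nabla f+\frac1{\varepsilon^2}L(x)f=B(x)f\quad\text{in }(0,T)\times\Omega\times V,\tag{1}$$
$$f=u\ \text{ on }(0,T)\times\Gamma_-,\qquad f(0)=f_0,\tag{2}$$
where
$$L(x)=\sigma(x)(I-K(x)),\qquad (K(x)g)(v)=\int_Vk(x,v,v')g(v')\,d\nu(v').\tag{3}$$
The coefficients are defined for $x\in\mathbb R^d$. We assume the following.

**(A1)** $\langle v\rangle=0$, and $\langle v\otimes v\rangle$ is positive definite.

**(A2)** The maps $\sigma$ and $x\mapsto K(x)\in\mathcal L(E)$ are $C^1$, with $0<\sigma_0\le\sigma\le\sigma_1$. The kernel is symmetric in $(v,v')$, satisfies $0<k_0\le k\le k_1$, and $K(x)1=1$. The map $x\mapsto B(x)\in\mathcal L(E)$ is measurable, with norm at most $b$.

**(A3)** The origin lies outside $\overline\Omega$. With $\hat x=x/|x|$, there are $\delta>0$ and $C_V$ such that
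$$\nu\{v:|v\cdot\hat x-y|\le\eta\}\le C_V\eta\qquad(x\in\overline\Omega,\ |y|\le\delta,\ \eta>0).\tag{4}$$

For the usual model $V=\mathbb S^{d-1}$, $d\ge2$, condition (4) holds for every $\delta\le1/2$. The operator $B$ models absorption and fission and has no sign, so the plant may be unstable.

We write $\|\cdot\|$ for $L^2$ norms in $(x,v)$ or $(t,x,v)$, as the context indicates. The norms $\|\cdot\|_\pm$ are those of $L^2(\Gamma_\pm,|v\cdot n|\,dS\,d\nu)$. The cost of a control is $\|u\|_\Sigma=(\int\|u(t)\|_-^2dt)^{1/2}$. Constants $C,c>0$ do not depend on $\varepsilon$, $T$ or the data.

Solutions are understood along almost every characteristic line. For square-integrable data, and a square-integrable source $h$ added to (1), there is a unique solution in $C([0,T];L^2)$. Its outflow trace is square integrable and Green's formula applies [9, Ch. XXI]. With $c_L=\sigma_0k_0$, symmetry of $k$ gives
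$$\langle g\,Lg\rangle=\frac\sigma2\iint k\,|g(v)-g(v')|^2d\nu\,d\nu\ge c_L\langle|g^\perp|^2\rangle.\tag{5}$$
Hence
$$\frac12\frac d{dt}\|f\|^2+\frac{c_L}{\varepsilon^2}\|f^\perp\|^2+\frac1{2\varepsilon}\|f\|_+^2\le\frac1{2\varepsilon}\|u\|_-^2+b\|f\|^2+(h,f).\tag{6}$$
By (5), $L(x)$ is invertible on functions of mean zero. Define
$$L\chi_j=v_j,\quad\langle\chi_j\rangle=0,\qquad a_{ij}=\langle v_i\chi_j\rangle,\qquad A=-\operatorname{div}(a\nabla\,\cdot\,).\tag{7}$$
The $\chi_j$ are $C^1$ in $x$ with values in $E$. The matrix $a$ is $C^1$, symmetric and uniformly positive definite. The operator $A$ always carries Dirichlet conditions.

## III. Control Design

We actuate only the members of the ensemble that enter moving toward the origin, up to the margin $\delta$:
$$\Gamma_c=\{(x,v)\in\Gamma_-:\ v\cdot\hat x<\delta\}.\tag{8}$$
These play the part of the counter-convecting state in [3]. All other members receive zero input.

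The control has two stages. The *diffusive stage* acts on $(0,T/2)$ through a small patch of the boundary and leaves an exponentially small state. The *deadbeat stage* then acts on $\Gamma_c$, for a time of order $\varepsilon$, and brings the state exactly to zero.

**Theorem 1 (Uniform null controllability).** *Assume (A1)–(A3) and let $0<\gamma<1/3$. There are $C,\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$, $\varepsilon^\gamma\le T\le1$ and every $f_0\in L^2(\Omega;E)$, there is a control $u$, vanishing outside $\Gamma_c$, such that the solution of (1), (2) satisfies*
$$f(T)=0,\qquad\|u\|_\Sigma+\sup_{0\le t\le T}\|f(t)\|\le e^{C/T}\|f_0\|.\tag{9}$$

There is thus no minimal time for uniform controllability, and $T$ may even tend to zero with $\varepsilon$.

## IV. Proof of Uniform Controllability (Theorem 1)

We first state what each stage achieves.

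**Theorem 2 (Diffusive stage).** *Assume (A1), (A2) and let $1/2<\beta<2/3$. Let $U$ be an open ball centered on $\partial\Omega$ such that $\Omega\cap U$ is convex. There are $C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, $C\varepsilon^\beta\le T\le1$ and every $f_0$, some control vanishing for $x\notin U$ gives*
$$\|u\|_\Sigma+\sup_{0\le t\le T}\|f(t)\|\le e^{C/T}\|f_0\|,\tag{10}$$
$$\|f(T)\|\le C\exp(-T\varepsilon^{-2\beta}/8)\|f_0\|.\tag{11}$$

**Theorem 3 (Deadbeat stage).** *Assume (A1)–(A3). There are $T_*,C>0$ such that, for $0<\varepsilon\le1$ and every $f_0$, some control vanishing outside $\Gamma_c$ gives*
$$f(\varepsilon T_*)=0,\qquad\|u\|_\Sigma\le\exp\big(C\varepsilon^{-1}(1+|\log\varepsilon|)\big)\|f_0\|.\tag{12}$$

*Proof of Theorem 1:* Let $x_*$ be a point of $\overline\Omega$ farthest from the origin. Then $n(x_*)=\hat x_*$, and the principal curvatures at $x_*$ are at least $1/|x_*|$. For a small ball $U$ centered at $x_*$, the set $\Omega\cap U$ is therefore convex, and $|v\cdot(n(x)-\hat x)|<\delta$ on $(\partial\Omega\cap U)\times V$. In particular every $(x,v)\in\Gamma_-$ with $x\in U$ belongs to $\Gamma_c$.

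Choose $\beta<2/3$ with $2\beta-\gamma>1$. For small $\varepsilon$ we have $T/2\ge C\varepsilon^\beta$ and $T/2\ge\varepsilon T_*$. Apply Theorem 2 on $(0,T/2)$, then Theorem 3 to the state $f(T/2)$, and then use zero input. This gives $f(T)=0$. The second control has norm at most
$$C\exp\Big(C\varepsilon^{-1}(1+|\log\varepsilon|)-\tfrac1{16}\varepsilon^{\gamma-2\beta}\Big)\|f_0\|\le e^{-1/\varepsilon}\|f_0\|$$
for small $\varepsilon$. By (6) and (11), $\|f(t)\|\le C\varepsilon^{-1/2}e^{-1/\varepsilon}\|f_0\|$ for $t\ge T/2$. Together with (10), this proves (9). ∎

Theorem 3 alone covers values of $\varepsilon$ bounded away from zero. So for each $T>0$ the cost is bounded over the whole range $0<\varepsilon\le\min(1,T/T_*)$.

**Corollary 1 (Uniform observability).** *In the setting of Theorem 1, let $g$ solve $-\partial_tg-\varepsilon^{-1}v\cdot\nabla g+\varepsilon^{-2}Lg=B^*g$ with $g=0$ on $\Gamma_+$. Then*
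$$\|g(0)\|\le e^{C/T}\|\varepsilon^{-1}1_{\Gamma_c}g\|_\Sigma.$$

*Proof:* Apply Theorem 1 with $f_0=g(0)$. Green's formula gives $\|g(0)\|^2=-\varepsilon^{-1}\int_0^T\!\int_{\Gamma_c}ug\,|v\cdot n|$. ∎

The factor $\varepsilon^{-1}$ is the transport speed, so the observed quantity is the particle flux.

**Corollary 2 (Limit of the controlled states).** *Fix $T$ and $f_0$. Along a sequence $\varepsilon\to0$, the states constructed above converge weakly in $L^2$ to a solution $\rho(t,x)$ of $\partial_t\rho=\operatorname{div}(a\nabla\rho)+\langle B1\rangle\rho$ in $\Omega$. It satisfies $\rho(0)=\langle f_0\rangle$, $\rho=0$ on $\partial\Omega\setminus U$, and $\rho(t)=0$ for $t\ge T/2$.*

The proof is in Appendix B.

## V. Existence and Cost of the Deadbeat Control

In this section time is measured in units of $\varepsilon$. With $\mu=1/\varepsilon$ and $D=\partial_t+v\cdot\nabla$, the plant becomes
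$$Df+\mu\sigma f=\mathcal Cf,\qquad\mathcal C=\mu\sigma K+\varepsilon B.\tag{13}$$
We first invert the left-hand side one member at a time, and then restore the coupling by successive approximations.

### A. Characteristic curves

Let $r_0,r_1$ be the minimum and maximum of $|x|$ on $\overline\Omega$. Let $v_0=\min_V|v|$ and $\ell=\frac12\min(\delta,v_0)$. Define
$$\Phi(t,x)=\frac{|x|^2-\ell^2t^2}{r_1^2},\qquad Q=\{(t,x)\in\mathbb R\times\Omega:\Phi>0\}.\tag{14}$$
Quadratic functions of this kind serve as Carleman phases in [16]. Here $\Phi$ is analogous to the Volterra variable $x$ of [3]. On $Q$ we have $\Phi\le1$, $|t|<r_1/\ell$ and $D^2\Phi\ge c_0:=v_0^2/r_1^2$.

For a parameter $s\ge2$, set
$$q=s\frac{D\Phi}\Phi+\mu\sigma,\qquad N=(q^2+s)^{1/2}\qquad\text{on }Q\times V.\tag{15}$$
Constants in this section do not depend on $s$.

**Lemma 1.** *There is $C_0$ such that, for $s\ge C_0\mu$,*
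$$q=\Theta\,(v\cdot\hat x-y),\qquad\Theta(t,x)\ge cs,\quad|y(t,x)|\le\delta,\tag{16}$$
$$Dq\ge\frac{c_0s}2-\frac{2q^2}s.\tag{17}$$

*Proof:* The identity in (16) holds with $\Theta=2s|x|/(r_1^2\Phi)$ and $y=\ell^2t/|x|-\mu\sigma/\Theta$. On $Q$ the first term of $y$ has modulus at most $\ell\le\delta/2$. The second has modulus at most $\delta/2$ for large $C_0$. Next,
$$Dq=s\frac{D^2\Phi}\Phi-\frac{(q-\mu\sigma)^2}s+\mu v\cdot\nabla\sigma\ge c_0s-\frac{2q^2}s-\frac{2\mu^2\sigma_1^2}s-C\mu,$$
which gives (17) for large $C_0$. ∎

From now on $s\ge C_0\mu$. Consider a line $r\mapsto(t+r,x+rv)$ and a maximal interval $I=(r_-,r_+)$ on which it lies in $Q$. By (17), $Dq>0$ wherever $q=0$. Hence there is a unique *turning point* $r_*\in[r_-,r_+]$ such that $q<0$ on $(r_-,r_*)$ and $q>0$ on $(r_*,r_+)$. It depends measurably on the line, since $r_*-r_-$ is the length of $\{r\in I:q<0\}$.

For $h\in L^2(Q\times V)$, extended by zero, define
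$$(\mathcal Gh)(r)=\int_{r_*}^r\exp\Big(-\mu\int_{r'}^r\sigma\Big)h(r')\,dr'\quad(r\in I),\tag{18}$$
and $\mathcal Gh=0$ outside $Q$. This function has two properties.

1. *It solves $Df+\mu\sigma f=h$ in all of $\mathbb R\times\Omega\times V$.* Indeed, $\Phi$ is a polynomial along the line. If $\Phi(r_-)=0$, then $q\to+\infty$ at $r_-$, so $r_*=r_-$. Likewise $\Phi(r_+)=0$ forces $r_*=r_+$. Thus $\mathcal Gh$ has no jump across $\{\Phi=0\}$.
2. *Its inflow trace vanishes outside $\Gamma_c$.* The trace can be nonzero only if $q<0$ at the entry point, and then $v\cdot\hat x<\delta$ by (16).

In words, an actuated member enters with the value that cancels the source it will meet before its turning point.

Introduce spaces $X$ and $Y$ of functions on $Q\times V$, with norms
$$\|f\|_X=\|N^{1/2}\Phi^{-s}f\|,\qquad\|h\|_Y=\|N^{-1/2}\Phi^{-s}h\|.$$
Since $1\le N\le Cs/\Phi$, both embed in $L^2(Q\times V)$.

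**Lemma 2.** $\|\mathcal Gh\|_X+\|\mathcal Gh\|_\Sigma\le C\|h\|_Y$.

*Proof:* By truncation and Fatou's lemma we may assume that $h=0$ where $\Phi$ is small. Then $\mathcal Gh$ vanishes near any end of $I$ at which $\Phi=0$. The function $w=\Phi^{-s}\mathcal Gh$ satisfies
$$Dw+qw=\tilde h:=\Phi^{-s}h,\qquad w(r_*)=0.$$
Let $m=2\operatorname{sgn}q-q/N$. It has the sign of $q$, and $1\le|m|\le2$. On either side of $r_*$ we have $Dm=-sDq/N^3$ and
$$D\Big(\frac{mw^2}2\Big)+\Big(mq-\frac{Dm}2\Big)w^2=mw\tilde h.$$
Using (17) and $q^2/N^3\le|q|/s\le|q|/2$, we obtain
$$mq-\frac{Dm}2\ge|q|+\frac{c_0s^2/4-q^2}{N^3}\ge\frac{|q|}2+\frac{c_0s^2}{4N^3}\ge cN.$$
For the last step, note that $|q|\ge N/\sqrt2$ if $q^2\ge s$, and that $s^2/N^3\ge N/4$ otherwise.

Integrate over $(r_-,r_*)$ and over $(r_*,r_+)$. The terms at $r_*$ vanish. The term at $r_+$ is nonnegative, and the term at $r_-$ is at least $w(r_-)^2/2$. By Cauchy–Schwarz,
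$$\int_INw^2\,dr+w(r_-)^2\le C\int_I\frac{\tilde h^2}N\,dr.$$
Now sum over the intervals $I$, and integrate over the lines and over $v$. The sum over entry points becomes the integral with respect to $|v\cdot n|\,dS\,dt\,d\nu$. Since $\Phi^{-s}\ge1$, the lemma follows. ∎

### B. Averaging over the ensemble

The bound $N\ge\sqrt s$ alone would require $s$ of order $\mu^2$ to absorb $\mathcal C$. The resulting cost $e^{C/\varepsilon^2}$ would be too large for (11). However, $N$ is that small only for the few members near their turning points. The next lemma uses this in the manner of velocity averaging [13].

**Lemma 3.**
$$\|\mathcal Cf\|_Y\le C\Big(\frac{\mu\log s}s+\frac1{\sqrt s}\Big)\|f\|_X.\tag{19}$$

*Proof:* Fix $(t,x)\in Q$. By (16) and (4), $\nu\{1/N>\lambda\}\le C/(\lambda s)$. This set is empty for $\lambda\ge s^{-1/2}$. Hence
$$\Big\langle\frac1N\Big\rangle\le\int_0^{s^{-1/2}}\min\Big(1,\frac C{\lambda s}\Big)d\lambda\le C\frac{\log s}s.$$
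Let $w=\Phi^{-s}f$. For every $v$ we have $|Kw|^2\le k_1^2\langle|w|\rangle^2\le k_1^2\langle1/N\rangle\langle Nw^2\rangle$. Therefore
$$\Big\langle\frac{|\mu\sigma Kw|^2}N\Big\rangle\le(\mu\sigma_1k_1)^2\Big\langle\frac1N\Big\rangle^2\langle Nw^2\rangle,\qquad\Big\langle\frac{|\varepsilon Bw|^2}N\Big\rangle\le\frac{b^2}s\langle Nw^2\rangle.$$
The weight $\Phi^{-s}$ commutes with $\mathcal C$, so integration over $Q$ gives (19). ∎

### C. Successive approximation

*Proof of Theorem 3:* Take $s=M\mu(1+\log\mu)$ with $M\ge\max(2,C_0)$. Then $\mu\log s/s\le(2+\log M)/M$. By Lemmas 2 and 3 we can fix $M$, independent of $\mu$, so that $\|\mathcal G\mathcal C\|_{X\to X}\le1/2$.

For $h\in Y$, define
$$\Delta_0=\mathcal Gh,\qquad\Delta_{j+1}=\mathcal G\mathcal C\Delta_j.$$
Then $\|\Delta_j\|_X\le C2^{-j}\|h\|_Y$, and $f^1=\sum_j\Delta_j$ satisfies $f^1=\mathcal G(h+\mathcal Cf^1)$. So $f^1$ solves (13) with the additional source $h$, and it vanishes outside $Q$. Its inflow trace vanishes outside $\Gamma_c$ and has norm at most $C\|h\|_Y$.

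Let $t_*=r_1/\ell$ and $T_*=2t_*$. Let $f^0$ solve (13) with zero input and $f^0(-t_*)=f_0$. By (6), $\|f^0(t)\|\le C\|f_0\|$ on $[-t_*,t_*]$. Choose a smooth $\psi(t)$ equal to $1$ for $t\le-r_0/(2\ell)$ and to $0$ for $t\ge r_0/(2\ell)$. On the support of $\psi'$ we have $\Phi\ge\Phi_0:=3r_0^2/(4r_1^2)$. Thus $h=-\psi'f^0$ satisfies $\|h\|_Y\le C\Phi_0^{-s}\|f_0\|$.

With this $h$, the function $f=\psi f^0+f^1$ solves (13), with $f(-t_*)=f_0$ and $f(t_*)=0$. Its input is the inflow trace of $f^1$, of norm at most $C\Phi_0^{-s}\|f_0\|$. Returning to the original time multiplies this norm by $\varepsilon^{1/2}\le1$, and (12) follows. ∎

## VI. Existence and Cost of the Diffusive Control

Push $\partial\Omega$ outward near the center of $U$. This gives a smooth bounded connected domain $O\supset\Omega$ such that $O\setminus\Omega$ is relatively compact in $U$ and $\omega=O\setminus\overline\Omega$ is nonempty. Until Subsection D we work on $O$, with zero inflow and a control $1_\omega h$ added to the right-hand side of (1). Write
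$$\mathcal T=\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}L,$$
with zero inflow. Assumptions (A1) and (A2) are preserved under $v\mapsto-v$ and $B\mapsto B^*$, so the estimates below also hold for the adjoint system.

### A. Comparison with the heat equation

**Lemma 4.** *If $\operatorname{Re}z=\Lambda\in[1,\varepsilon^{-2}]$ and $F\in L^2(O;E)$, then*
$$\|(z+\mathcal T)^{-1}F-(z+A)^{-1}\langle F\rangle\|\le C\varepsilon\Lambda^{-1/2}\|F\|.\tag{20}$$

The proof is in Appendix A. A stationary $O(\varepsilon)$ estimate, for more integrable sources, is due to Egger and Schlottbom [11]. We need the operator norm, uniformly in $\operatorname{Im}z$.

On $L^2(\mathbb R\times O;E)$ define
$$R_\varepsilon F(t)=\int_{-\infty}^te^{-(t-t')(\Lambda+\mathcal T)}F(t')\,dt',\qquad R_0F(t)=\int_{-\infty}^te^{-(t-t')(\Lambda+A)}\langle F(t')\rangle\,dt'.$$
By Plancherel's theorem and (20), $\|R_\varepsilon-R_0\|\le C\varepsilon\Lambda^{-1/2}$. We insert weights by combining conjugation [8] with interpolation [21].

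**Lemma 5.** *Let $\kappa\ge1$ and $W=e^\varphi$, where $\varphi(t,x)$ is real, bounded and Lipschitz, with $|\nabla\varphi|\le C'\kappa$ and $|\partial_t\varphi|\le C'\kappa^2$. For each integer $p\ge2$ there are $M,C\ge1$, depending on $\varphi$ only through $C'$, such that if $\Lambda=M\kappa^2\le\varepsilon^{-2}$, then*
$$\|W(R_\varepsilon-R_0)F\|\le C\kappa^{-2}(\varepsilon\kappa)^{1-1/p}\|WF\|.\tag{21}$$

*Proof:* The function $w=W^pR_\varepsilon F$ solves
$$(\partial_t+\mathcal T+\Lambda)w=W^pF+p(\partial_t\varphi+\varepsilon^{-1}v\cdot\nabla\varphi)w.$$
Since $\langle v\rangle=0$, we have $|\langle v|w|^2\rangle|\le C\|w\|_E\|w^\perp\|_E$. The energy estimate, integrated over $t\in\mathbb R$, gives
$$\Lambda\|w\|^2+\frac{c_L}{\varepsilon^2}\|w^\perp\|^2\le\|W^pF\|\|w\|+C\kappa^2\|w\|^2+C\frac\kappa\varepsilon\|w\|\|w^\perp\|.$$
Young's inequality yields $\|w\|\le2\Lambda^{-1}\|W^pF\|$ for large $M$.

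For $w=W^pR_0F$, the elliptic term in the energy identity is $\int(a\nabla w\cdot\nabla w-p^2w^2a\nabla\varphi\cdot\nabla\varphi)\ge-C\kappa^2\|w\|^2$. The same bound on $\|w\|$ follows.

The operator $W^{p\zeta}(R_\varepsilon-R_0)W^{-p\zeta}$ is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. Imaginary powers of $W$ are unitary. So its norm is at most $C\varepsilon/\kappa$ for $\operatorname{Re}\zeta=0$ and at most $C\kappa^{-2}$ for $\operatorname{Re}\zeta=1$. The three-lines theorem at $\zeta=1/p$ gives (21). ∎

### B. One control step

We use the Carleman estimate of Fursikov and Imanuvilov [12], with the dependence on the time interval recorded in [4]. There are a positive function $\alpha_0\in C^2(\overline O)$ and constants $s_0,C$, depending on $O,\omega,a$, with the following property. Let $\tau>0$, $s\ge s_0(\tau+\tau^2)$ and $\xi=s/(t(\tau-t))$. Then every $\rho\in L^2(0,\tau;H^2\cap H^1_0)\cap H^1(0,\tau;L^2)$ satisfies
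$$\int_0^\tau\!\!\int_O\xi^3e^{-2\xi\alpha_0}\rho^2\le C\int_0^\tau\!\!\int_Oe^{-2\xi\alpha_0}|(\partial_t+A)\rho|^2+C\int_0^\tau\!\!\int_\omega\xi^3e^{-2\xi\alpha_0}\rho^2.\tag{22}$$
Transferring unique continuation from a limit equation, up to an error, is familiar in homogenization [15]. The next result does so for the kinetic equation.

**Proposition 1.** *Let $1/2<\beta<2/3$. There are $C_1,\varepsilon_0>0$ and $\tau_0\in(0,1]$ such that, for $\varepsilon\le\varepsilon_0$, $\varepsilon^\beta\le\tau\le\tau_0$ and every $f_0\in L^2(O;E)$, some control $h$ on $(0,\tau)\times\omega$ gives*
$$\|h\|\le e^{C_1/\tau}\|f_0\|,\qquad\|f(\tau)\|\le e^{-1/\tau}\|f_0\|.\tag{23}$$

*Proof:* Let $\|\cdot\|_\omega$ be the norm of $L^2((0,\tau)\times\omega;E)$. We first show that every solution of $(\partial_t+\mathcal T)g=Bg$ satisfies
$$\|g(\tau)\|\le e^{C_1/\tau}\|g\|_\omega+e^{-1/\tau}\|g(0)\|.\tag{24}$$

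*Weights.* Put $\kappa=1/\tau$, $\vartheta(r)=1/(r(1-r))$ and $\alpha=2s_0\alpha_0$. With $s=2s_0\tau$ in (22), we have $\xi=2s_0\kappa\vartheta(\kappa t)$. Let $\alpha_-$ and $\alpha_+$ be the minimum and maximum of $\alpha$. Fix $\eta\in(0,1/6)$ with $\vartheta(2\eta)\alpha_-\ge5\alpha_++2$.

Let $\tilde\vartheta=\vartheta$ on $[\eta,1-\eta]$ and $\tilde\vartheta=\vartheta(\eta)$ on the rest of $\mathbb R$. The weight
$$W=\exp(-\kappa\tilde\vartheta(\kappa t)\alpha(x))\le1$$
satisfies the hypotheses of Lemma 5. It equals $e^{-\xi\alpha_0}$ on $I_\eta=[\eta\tau,(1-\eta)\tau]$. On $(0,\tau)$ we have $\tilde\vartheta\le\vartheta$ with $\tilde\vartheta$ bounded, so
$$e^{-\xi\alpha_0}\le W,\qquad\xi^3e^{-2\xi\alpha_0}\le C\kappa^3W^2.$$
Thus (22) implies
$$\kappa^{3/2}\|1_{I_\eta}W\rho\|\le C\|W(\partial_t+A)\rho\|+C\kappa^{3/2}\|W\rho\|_\omega.\tag{25}$$

*Comparison.* Fix $p$ so large that
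$$\iota:=1-\tfrac1p-\beta\big(\tfrac32-\tfrac1p\big)>0,$$
which is possible because $\beta<2/3$. Take $\Lambda=M\kappa^2$ as in Lemma 5. Since $\kappa\le\varepsilon^{-\beta}$, we have $\Lambda\le\varepsilon^{-2}$ for small $\varepsilon$.

Choose $\zeta\in C_c^\infty(\eta,1-\eta)$ equal to $1$ on $[2\eta,1-2\eta]$. Set
$$G=\zeta(\kappa t)g,\qquad F=(\partial_t+\mathcal T)G=\kappa\zeta'(\kappa t)g+BG.$$
Then $G=R_\varepsilon(F+\Lambda G)$. Define $\rho=R_0(F+\Lambda G)$. By maximal regularity $\rho$ is admissible in (22), and
$$(\partial_t+A)\rho=\langle F\rangle+\Lambda\langle G-\rho\rangle.$$
Lemma 5 and the inequality $\kappa^{1/2}(\varepsilon\kappa)^{1-1/p}\le\varepsilon^\iota$ give
$$\kappa^2\|W(G-\rho)\|\le C\|WF\|+C\varepsilon^\iota\kappa^{3/2}\|WG\|.$$
Insert these relations in (25), and recall that $G$ vanishes outside $I_\eta$. We obtain
$$\kappa^{3/2}\|WG\|\le C\kappa\|W\zeta'(\kappa t)g\|+C(b+\varepsilon^\iota\kappa^{3/2})\|WG\|+C\kappa^{3/2}\|g\|_\omega.$$
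For small $\tau_0$ and $\varepsilon_0$, the middle term is absorbed on the left.

*Conclusion of (24).* On $[\tau/3,2\tau/3]$ we have $\zeta(\kappa t)=1$ and $W\ge e^{-5\alpha_+\kappa}$. Where $\zeta'(\kappa t)\ne0$ we have $W\le e^{-(5\alpha_++2)\kappa}$. By (6), $\|g(t)\|\le e^b\|g(t')\|$ for $0\le t'\le t\le\tau$. Hence
$$\|g(\tau)\|\le Ce^{-2\kappa}\|g(0)\|+C\kappa^{1/2}e^{5\alpha_+\kappa}\|g\|_\omega,$$
which gives (24) for small $\tau_0$.

*Duality.* Write $f(\tau)=Sf_0+Ph$. Applied to the adjoint system, (24) reads
$$\|S^*g_0\|\le e^{C_1/\tau}\|P^*g_0\|+e^{-1/\tau}\|g_0\|.$$
Extend the functional $(P^*g_0,g_0)\mapsto(f_0,S^*g_0)$ by the Hahn–Banach theorem, using the norm on the right. This gives $h$ and $f_1$ with $\|h\|\le e^{C_1/\tau}\|f_0\|$, $\|f_1\|\le e^{-1/\tau}\|f_0\|$ and
$$(f_0,S^*g_0)=-(h,P^*g_0)+(f_1,g_0)\quad\text{for all }g_0.$$
Thus $Sf_0+Ph=f_1$, which is (23). ∎

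### C. Iteration

We concatenate these steps in the manner of Lebeau and Robbiano [18]. Fix an integer $n_0\ge2C_1+1$. Let $c_*=\min(\tau_0,1/(4n_0))$ and $t_j=2^{-j}c_*T$. Suppose $T\ge\varepsilon^\beta/c_*$, and let $J$ be the last index with $t_J\ge\varepsilon^\beta$. Then $t_J<2\varepsilon^\beta$.

For $j=0,\dots,J$ in turn, apply Proposition 1 $n_0$ times with $\tau=t_j$. This takes time at most $2n_0c_*T\le T/2$. Continue with steps of length $t_J$ as long as they fit in $(0,T)$, and use zero control afterwards.

Every step contracts the state by a factor at most $e^{-1}$. All the steps of length $t_j$ therefore cost at most $2e^{C_1/t_j}$ times the norm of the state before the first of them. For $j\ge1$ that norm is at most $e^{-n_0/t_{j-1}}\|f_0\|$. Since $t_j=t_{j-1}/2$,
$$\|h\|\le\Big(2e^{C_1/t_0}+2\sum_{j\ge1}e^{-1/t_{j-1}}\Big)\|f_0\|\le e^{C/T}\|f_0\|.\tag{26}$$
At least $T/(2t_J)$ steps have length $t_J$, so
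$$\|f(T)\|\le e^b\exp\Big(-\frac T{2t_J^2}\Big)\|f_0\|\le e^b\exp(-T\varepsilon^{-2\beta}/8)\|f_0\|.\tag{27}$$

### D. Return to the boundary

*Proof of Theorem 2:* Extend $f_0$ by zero to $O$, and let $f$ be the controlled solution just constructed. By (6) and (26),
$$\sup_t\|f(t)\|+\varepsilon^{-1}\|f^\perp\|\le e^{C/T}\|f_0\|.\tag{28}$$
Let $D_\varepsilon=\varepsilon\partial_t+v\cdot\nabla$. Since
$$D_\varepsilon f=-\varepsilon^{-1}Lf^\perp+\varepsilon Bf+\varepsilon1_\omega h,$$
we also have $\|D_\varepsilon f\|\le e^{C/T}\|f_0\|$.

The restriction of $f$ to $\Omega$ solves (1), (2), where $u$ is its inflow trace. This trace vanishes for $x\notin U$, where $\partial\Omega$ and $\partial O$ coincide. It remains to bound it.

Because $\Omega\cap U$ is convex, each line $r\mapsto(t+\varepsilon r,x+rv)$ enters $\Omega$ transversally through $\partial\Omega\cap U$ at most once. Follow the line backward from that point until it reaches $\partial O$, where $f=0$, or the plane $t=0$. The value of $u^2$ is at most the value of $f^2$ at this starting point plus $2\int|f||D_\varepsilon f|\,dr$.

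Integrate over the lines. Their measure is $|v\cdot n|\,dS\,dt$ on the lateral boundary and $\varepsilon\,dx$ on the plane $t=0$. Hence
$$\|u\|_\Sigma^2\le\varepsilon\|f_0\|^2+2\|f\|\|D_\varepsilon f\|.$$
With (28) this proves (10), and (27) gives (11). ∎

## VII. Examples

*One-speed transport.* Let $\nu$ be the uniform measure on $\mathbb S^{d-1}$, $d\ge2$. The variable $v\cdot\hat x$ has density proportional to $(1-r^2)^{(d-3)/2}$, which is bounded for $|r|\le3/4$. So (A3) holds for any origin outside $\overline\Omega$ and any $\delta\le1/2$.

For $k=1$ and $B=0$ this is the neutron model of [5], and $a=I/(d\sigma)$. If $\Omega$ is convex, Theorem 2 applies to an arbitrarily small boundary patch. If $\Omega$ is a spherical shell centered at the origin, $\Gamma_c$ consists of the inflow on the outer sphere and an arbitrarily thin band of grazing directions on the inner one.

*A continuum of speeds.* Condition (4) holds whenever $\nu$ has a bounded density with respect to Lebesgue measure. For $d=1$ the plant is an ensemble on an interval, with a continuum of members in each direction. For small $\delta$ it is actuated at one end only.

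*Discrete velocities.* If $V$ is finite, place the origin far away in a direction that is orthogonal to no $v\in V$. Then $|v\cdot\hat x|\ge2\delta$ on $\overline\Omega\times V$ for some $\delta>0$, and (4) holds with $C_V=1/\delta$.

## VIII. Conclusions and Open Problems

The linear Boltzmann equation is null controllable uniformly in the diffusion limit, in every positive time, with a cost of the same form as that of the heat equation. The proof turns on two exponents. Comparison with the heat equation gives decay with any power $\varepsilon^{-2\beta}$ below $\varepsilon^{-4/3}$. The ensemble construction lowers the exponent in the cost of exact control from $\varepsilon^{-2}$ to $\varepsilon^{-1}|\log\varepsilon|$.

Our controls are computed from the initial state, and we have not constructed a time-invariant feedback with bounded gains. We also leave open whether (9) persists down to times of order $\varepsilon$. Discontinuous opacities and velocity sets that reach zero are not covered by the proof.

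## Appendix

### A. Resolvent estimate

*Proof of Lemma 4:* The proof combines a truncated corrector with an Aubin–Nitsche duality argument. If $(z+\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}L)r=H$, then
$$\Lambda\|r\|^2+\frac{c_L}{\varepsilon^2}\|r^\perp\|^2+\frac1{2\varepsilon}\|r\|_+^2\le\operatorname{Re}(H,r)+\frac1{2\varepsilon}\|r\|_-^2.\tag{29}$$
In particular, $f=(z+\mathcal T)^{-1}F$ satisfies
$$\|f\|\le\Lambda^{-1}\|F\|,\qquad\|f^\perp\|\le C\varepsilon\Lambda^{-1/2}\|F\|.\tag{30}$$

*Corrector.* Let
$$\theta=\min\big(1,(\varepsilon^2|z|)^{-1}\big),\qquad\lambda=\theta|z|\in[\Lambda,\varepsilon^{-2}],\qquad\rho=(z+\theta A)^{-1}\langle F\rangle.$$
The spectral theorem and elliptic regularity give
$$|z|\|\rho\|+\lambda^{1/2}\|\nabla\rho\|+\theta\|\rho\|_{H^2}\le C\|F\|.\tag{31}$$
By the trace inequality,
$$\theta\|\nabla\rho\|_{L^2(\partial O)}\le C\theta\|\nabla\rho\|^{1/2}\|\rho\|_{H^2}^{1/2}\le C\Lambda^{-1/4}\|F\|.\tag{32}$$
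Set $r=f-\rho+\varepsilon\theta\chi\cdot\nabla\rho$. By (7), $r$ solves the equation preceding (29) with
$$H=F-z\rho-\frac{1-\theta}\varepsilon v\cdot\nabla\rho+\theta v\cdot\nabla(\chi\cdot\nabla\rho)+\varepsilon\theta z\chi\cdot\nabla\rho.$$
Its average is $\langle H\rangle=\langle F\rangle-z\rho-\theta A\rho=0$. Also $\|H\|\le C\|F\|$ by (31), because $\varepsilon\lambda^{1/2}\le1$, and because $\theta<1$ implies $\lambda=\varepsilon^{-2}$. On $\Gamma_-$ we have $r=\varepsilon\theta\chi\cdot\nabla\rho$, so (32) gives
$$\|r\|_-\le C\varepsilon\Lambda^{-1/4}\|F\|.\tag{33}$$

*Outflow trace.* Since $(H,r)=(H,r^\perp)$, (29) and Young's inequality give $\|r\|_+^2\le C\varepsilon^3\|F\|^2+\|r\|_-^2$. Using $\varepsilon\le\Lambda^{-1/2}$, (32) and (33), we obtain
$$\|f\|_+\le C\varepsilon\Lambda^{-1/4}\|F\|.\tag{34}$$

*Duality.* For $F^*\in L^2(O;E)$, let $f^*=(\bar z+\mathcal T^*)^{-1}F^*$. It satisfies (30) and (34) with $F^*$ in place of $F$ and $\Gamma_-$ in place of $\Gamma_+$. Green's formula and $\langle H\rangle=0$ give
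$$(r,F^*)=(H,f^{*\perp})+\frac1\varepsilon\int_{\Gamma_-}r\,\overline{f^*}\,|v\cdot n|.$$
Each term is at most $C\varepsilon\Lambda^{-1/2}\|F\|\|F^*\|$ in modulus. Hence $\|r\|\le C\varepsilon\Lambda^{-1/2}\|F\|$. By (31), the same bound holds for $f-\rho$.

If $\theta=1$, this is (20). If $\theta<1$, both $\rho$ and $(z+A)^{-1}\langle F\rangle$ have norm at most $|z|^{-1}\|F\|\le\varepsilon^2\|F\|\le\varepsilon\Lambda^{-1/2}\|F\|$, and (20) follows again. ∎

### B. Limit of the controlled states

*Proof of Corollary 2:* On $(T/2,T)$ the states tend to zero, by the proof of Theorem 1. On $(0,T/2)$ they are restrictions of solutions $f$ on $O$ with bounded controls $h$. By (26) and (28), along a subsequence $h\rightharpoonup h_0$ and $f\rightharpoonup\rho(t,x)$.

For $\phi\in C^1([0,T/2];H^2\cap H_0^1(O))$, test the equation against $\phi+\varepsilon\chi\cdot\nabla\phi$. The singular terms cancel by (7). The boundary term is $\int\!\int_{\Gamma_+}f\,\chi\cdot\nabla\phi\,|v\cdot n|$, which is $O(\varepsilon^{1/2})$ by (6). The term at $t=T/2$ tends to zero by (27). In the limit,
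$$\int_0^{T/2}\Big[(\rho,\partial_t\phi-A\phi+\langle B1\rangle\phi)+(1_\omega\langle h_0\rangle,\phi)\Big]dt=-(\langle f_0\rangle,\phi(0)).$$
Test functions with $\phi(T/2)=0$ identify $\rho$ as the Dirichlet solution on $O$ with source $1_\omega\langle h_0\rangle$ and initial value $\langle f_0\rangle$. General test functions then give $\rho(T/2)=0$. Restriction to $\Omega$ completes the proof. ∎
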